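\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title{Logarithmic Hodge--Riemann relations for zonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

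\begin{document}

\begin{abstract}
We show that the local log-Brunn--Minkowski inequality for zonoids is the degree one case of a sharp strengthening of the Hodge--Riemann relations that holds in every degree. For an arbitrary zonoid, we bound the Hodge--Riemann form of a primitive class generated by its segments from below by a weighted $L^2$ norm of the projection function of the class. We also determine all equality cases. Finally, we extend Wang's monotonicity principle for the deficit to every degree and every Lefschetz module. This gives the analogous inequality for each Minkowski decomposition of a simple polytope.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$ be a convex body and $f$ a difference of support functions. Minkowski's second inequality states that
\begin{equation}\label{eq:mink}
V(f,K[n-1])=0\quad\Longrightarrow\quad -V(f,f,K[n-2])\geq0 .
\end{equation}
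This has been extended in two directions. The first makes it quantitative. For origin-symmetric $K$ and even $f$, the \emph{local log-Brunn--Minkowski inequality} (LLBM) improves the conclusion to
\begin{equation}\label{eq:llbm}
-(n-1)\,V(f,f,K[n-2])\ \geq\ \frac1n\int_{S^{n-1}}\frac{f^2}{h_K}\,dS_K .
\end{equation}
By \cite{KM,Putterman}, this is equivalent to the log-Brunn--Minkowski inequality of B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}. The second direction raises the degree. The \emph{Hodge--Riemann relations} assert, under suitable hypotheses, that $(-1)^kV(a,a,K[n-2k])\geq0$ when $a$ is a primitive linear combination of formal products of $k$ convex bodies.

It is natural to ask whether the two extensions have a common refinement. In this paper we formulate one and prove it for all zonoids.

\medskip
\noindent\textbf{Formulation in higher degree.}
Put $I_v=[-v/2,v/2]$. Let $K=\int I_v\,d\rho(v)$ be a zonoid, where $\rho$ is a finite Borel measure on $S^{n-1}$ whose support spans $\R^n$. No smoothness is assumed.

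\begin{definition}
A \emph{class of degree $k$} over $K$ is a formal integral
\[
a=\int\alpha(v_1,\dots,v_k)\,I_{v_1}\cdots I_{v_k}\,d\rho^k
\]
whose density $\alpha$ is a bounded Borel function. It occupies $k$ arguments of a mixed volume, by linearity. Its \emph{projection function} is
\[
\pi_a(E)=\int\alpha(v_1,\dots,v_k)\,V(P_EI_{v_1},\dots,P_EI_{v_k})\,d\rho^k,\qquad E\in\Gr_k,
\]
where $\Gr_k$ is the Grassmannian of $k$-dimensional subspaces and the mixed volume is taken in $E$. For $1\leq k\leq n/2$, the class $a$ is \emph{primitive} if
\[
V(a,K[n-2k+1],C_1,\dots,C_{k-1})=0
\]
for all convex bodies $C_1,\dots,C_{k-1}$.
\end{definition}

The density $\alpha=1$ gives the class $K^k$, whose projection function is $\Vol(P_EK)$. In general, $\pi_a$ is the Klain function of the valuation $L\mapsto V(a,L[n-k])$, up to a constant and the map $E\mapsto E^\perp$. Suppose that $\rho$ dominates a positive multiple of the uniform measure. Then every smooth even translation-invariant valuation of degree $n-k$ arises from a class, because it has a smooth Crofton measure \cite{AB}.

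For $J=(v_1,\dots,v_r)$ write $[J]=|v_1\wedge\dots\wedge v_r|$ and $E_J=\{v_1,\dots,v_r\}^\perp$. We define a probability measure $\mu_k$ on $\Gr_k$ by
\begin{equation}\label{eq:mu}
\int\theta\,d\mu_k=\frac{k!}{n!\Vol(K)}\int\theta(E_J)\,[J]\,\Vol(P_{E_J}K)\,d\rho^{n-k}(J).
\end{equation}
Thus $\mu_1$ is the normalized cone volume measure of $K$, viewed as a measure on lines.

\medskip
\noindent\textbf{Prior work.}
Van Handel \cite{vH} proved \eqref{eq:llbm} for zonoids and found its equality cases. Wang \cite{Wang} gave another proof, by showing that the deficit in \eqref{eq:llbm} increases when a segment is added to $K$ and $f$ is suitably normalized. A proof of the log-Brunn--Minkowski inequality for all symmetric bodies has since been given in \cite{OpenAI}. Liu, Sun and Xiong \cite{LSX} extended it to centered bodies and characterized equality, and Liu, Lu and Sun \cite{LLS} transferred it to other functionals. None of these works treats classes of degree $k\geq2$.

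The Hodge--Riemann relations for simple polytopes are due to McMullen \cite{McMullen}; see also \cite{Timorin}. For smooth valuations they were proved when $K$ is a ball by Kotrbat\'y \cite{Kotrbaty} in the even case and by Kotrbat\'y and Wannerer \cite{KW} in general. Bernig, Kotrbat\'y and Wannerer \cite{BKW} proved them for smooth positively curved bodies. These theorems determine the sign of the form. We are not aware of an earlier analogue of \eqref{eq:llbm} for convex bodies in any degree $k\geq2$.

\medskip
\noindent\textbf{Main ideas of this paper.}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $K\subset\R^n$ be a full dimensional zonoid and $1\leq k\leq n/2$. Every primitive class $a$ of degree $k$ over $K$ satisfies
\begin{equation}\label{eq:main}
(-1)^k\binom{n-k}{k}\frac{V(a,a,K[n-2k])}{\Vol(K)}\ \geq\ \int_{\Gr_k}\left(\frac{\pi_a(E)}{\Vol(P_EK)}\right)^2d\mu_k(E).
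\end{equation}
\end{theorem}

For $k=1$ this is \eqref{eq:llbm} for $f=\int\alpha\,h_{I_v}d\rho$, and LLBM for zonoids follows by approximation. For an example in degree two, let $n\geq4$ and let $f,g$ be functions of this form whose mixed area measure $S_{f,g,K[n-3]}$ vanishes. Then
\[
\binom{n-2}{2}\frac{V(f,f,g,g,K[n-4])}{\Vol(K)}\ \geq\ \int_{\Gr_2}\left(\frac{V(f|_E,g|_E)}{\Vol(P_EK)}\right)^2d\mu_2(E).
\]

The theorem also has a probabilistic form. If $(v_1,\dots,v_n)$ is a random basis with law proportional to $|\det|\,d\rho^n$, then \eqref{eq:main} reads
\[
(-1)^k\binom{n-k}{k}\E\big[\alpha(v_1,\dots,v_k)\,\alpha(v_{k+1},\dots,v_{2k})\big]\geq
\E\Big[\E[\alpha(v_1,\dots,v_k)\mid v_{k+1},\dots,v_n]^2\Big].
\]
For $k=1$ and finitely supported $\rho$, this is the spectral gap inequality of Anari, Liu, Oveis Gharan and Vinzant \cite{ALOV} for the basis exchange walk, applied to $\sum_i\alpha(v_i)$.

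As in degree one, equality comes only from direct sums. Let $\R^n=F_1\oplus\dots\oplus F_s$ be the finest decomposition with $\supp\rho\subset\bigcup_lF_l$. Put $K_l=\int_{F_l}I_v\,d\rho$, so that $K=K_1\oplus\dots\oplus K_s$.

\begin{theorem}\label{thm:equality}
In Theorem \ref{thm:main}, equality holds if and only if $\pi_a=\pi_p$ on $\supp\mu_k$ for some homogeneous polynomial $p$ of degree $k$ in $K_1,\dots,K_s$.
\end{theorem}

In particular, equality holds for every primitive class over a parallelotope, so the constant in \eqref{eq:main} is sharp for all $n$ and $k$. If $s=1$, equality holds only when both sides vanish.

Following Gromov \cite{Gromov}, we write mixed volumes as integrals of differential forms on $(\C^*)^n$. The proof of Theorem \ref{thm:main} then has three steps.
\begin{enumerate}
\item We choose a K\"ahler form for $K$ that is a superposition of forms of rank one, one for each segment. A pointwise Cauchy--Schwarz inequality then compares $L^2$ norms of forms with norms in $L^2(\mu_k)$.
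\item Hodge theory requires a compact manifold, so we approximate $K$ by rational zonotopes. This destroys primitivity. To control the error, we show that a class all of whose mixed volumes vanish has explicit representatives of arbitrarily small norm.
\item Harmonic representatives on the compact manifolds give a Cauchy--Schwarz inequality for mixed volumes, and this survives the limit.
\end{enumerate}

Our last result allows arbitrary polytopes in place of the segments. A \emph{weak summand} of $K$ is a Minkowski summand of a dilate of $K$.

\begin{theorem}\label{thm:polytope}
Let $K=L_1+\dots+L_m$ be a simple $n$-dimensional polytope and $1\leq k\leq n/2$. Let $a$ be a homogeneous polynomial of degree $k$ in weak summands of $K$. Assume $V(a,K[n-2k+1],C_1,\dots,C_{k-1})=0$ for all weak summands $C_i$. Then
\begin{equation}\label{eq:polytope}
(-1)^k\binom{n-k}{k}V(a,a,K[n-2k])\ \geq \sum_{j_1,\dots,j_{n-k}=1}^m\frac{V(a,L_{j_1},\dots,L_{j_{n-k}})^2}{V(K[k],L_{j_1},\dots,L_{j_{n-k}})},
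\end{equation}
where terms with zero denominator are omitted.
\end{theorem}

No symmetry is needed here, and \eqref{eq:polytope} becomes \eqref{eq:main} when the $L_j$ are segments. The proof develops the idea of \cite{Wang}. We add one summand at a time, and we deform $a$ so that the derivative of a suitable deficit is a sum of squares and of deficits in lower dimension. The argument works in any Lefschetz module (Theorem \ref{thm:module}).

Neither theorem contains \eqref{eq:llbm} for all symmetric bodies. We leave open whether that general statement has an extension to degrees $k\geq2$.

\medskip
\noindent\textbf{Organization.}
Section \ref{sec:prelim} collects background. Theorems \ref{thm:main}, \ref{thm:equality} and \ref{thm:polytope} are proved in Sections \ref{sec:zonoid}, \ref{sec:equality} and \ref{sec:monotone} respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{}
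Convex bodies are nonempty compact convex sets, and we refer to \cite{Schneider} for mixed volumes. We write $I_J=I_{v_1}\cdots I_{v_r}$ for $J=(v_1,\dots,v_r)$. The projection formula \cite[Thm.~5.3.1]{Schneider} gives $n!\,V(I_{v_1},\dots,I_{v_n})=[v_1,\dots,v_n]$ and, for an $(n-k)$-tuple $J$,
\begin{equation}\label{eq:proj}
n!\,V(C_1,\dots,C_k,I_J)=k!\,[J]\,V(P_{E_J}C_1,\dots,P_{E_J}C_k).
\end{equation}
In particular $\mu_k$ has total mass one. For a class $a$ of degree $k$, put
\[
\theta_a(E)=\pi_a(E)/\Vol(P_EK).
\]
This is a continuous function on $\Gr_k$. A bounded Borel function $\theta$ on $\Gr_k$ defines the class $b_\theta=\int_{[J]>0}\theta(E_J)I_J\,d\rho^{n-k}$ of degree $n-k$. By \eqref{eq:mu} and \eqref{eq:proj},
\begin{equation}\label{eq:pairing}
V(a,b_\theta)=\Vol(K)\int\theta_a\,\theta\,d\mu_k .
\end{equation}
We also use the injectivity of the cosine transform \cite[Sec.~3.5]{Schneider}.

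\begin{fact}\label{fact:cos}
If an even finite signed measure $\nu$ on $S^{n-1}$ satisfies $\int|\la u,x\ra|\,d\nu(u)=0$ for all $x$, then $\nu=0$.
\end{fact}

\subsection{}\label{ss:forms}
Let $\omega$ be a K\"ahler form on a complex manifold of dimension $n$. We write $|\cdot|_\omega$ for the pointwise norm of forms and $\|\cdot\|_\omega$ for the $L^2$ norm with respect to $\omega^n/n!$. If $\omega'\geq\omega$, then $|\cdot|_{\omega'}\leq|\cdot|_\omega$.

At a given point, write $\omega=\frac i2\sum_je_j\wedge\bar e_j$. Give the space of $(r,0)$-forms the Hermitian product for which the $e_{j_1}\wedge\dots\wedge e_{j_r}$, $j_1<\dots<j_r$, are orthonormal. We identify $i^{r^2}2^{-r}\xi\wedge\bar\eta$ with the operator $x\mapsto\la x,\eta\ra\xi$ on this space. Real $(r,r)$-forms then become self-adjoint operators, $|\cdot|_\omega$ becomes the Hilbert--Schmidt norm, and
\begin{equation}\label{eq:trace}
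\frac{\omega^r}{r!}=\mathrm{Id},\qquad \Theta\wedge\frac{\omega^{n-r}}{(n-r)!}=(\tr\Theta)\,\frac{\omega^n}{n!}.
\end{equation}
All the Hodge theory needed in Section \ref{sec:zonoid} is contained in the next lemma. The facts used in its proof can be found in \cite[Secs.~1.2, 3.1--3.3]{Huybrechts}.

\begin{lemma}\label{lem:hodge}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and $1\leq k\leq n/2$. Let $\Theta$ and $\Theta'$ be closed real forms of bidegrees $(k,k)$ and $(n-k,n-k)$. Let $\Xi$ be cohomologous to $\Theta\wedge\omega^{n-2k+1}$. Then, for a constant $c_n$ depending only on $n$,
\[
q:=\frac{(-1)^k}{(n-2k)!}\int_X\Theta^2\wedge\omega^{n-2k}+c_n\|\Xi\|_\omega^2\geq0
\quad\text{and}\quad
\Big(\int_X\Theta\wedge\Theta'\Big)^2\leq q\,\|\Theta'\|_\omega^2 .
\]
\end{lemma}

\begin{proof}
Let $A$ be the harmonic form cohomologous to $\Theta$. It is real and of bidegree $(k,k)$. Write $A=A_0+\omega\wedge B$ with $A_0$ pointwise primitive. The two terms are orthogonal both for the metric and for the quadratic form $A^2\wedge\omega^{n-2k}$, and
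\[
\frac{(-1)^k}{(n-2k)!}A_0^2\wedge\omega^{n-2k}=|A_0|_\omega^2\,\frac{\omega^n}{n!}.
\]
Multiplication by $\omega^{n-2k+2}$ is injective on $(2k-2)$-forms. Hence $|B|_\omega$ is at most a dimensional constant times $|A\wedge\omega^{n-2k+1}|_\omega$, and
\[
\|A\|_\omega^2\leq\frac{(-1)^k}{(n-2k)!}\int_XA^2\wedge\omega^{n-2k}+c_n\|A\wedge\omega^{n-2k+1}\|_\omega^2 .
\]
The form $A\wedge\omega^{n-2k+1}$ is harmonic, so it has the least norm in its cohomology class. Therefore $\|A\|_\omega^2\leq q$. It remains to apply Cauchy--Schwarz to $\int_X\Theta\wedge\Theta'=\int_XA\wedge\Theta'$.
\end{proof}

\subsection{}
The following notions are used only in Section \ref{sec:monotone}. A \emph{Lefschetz module of degree $n$} consists of a finite dimensional graded real vector space $H=\bigoplus_{d=0}^nH^d$, a nondegenerate symmetric bilinear form $(\cdot,\cdot)$ pairing $H^d$ with $H^{n-d}$, and a nonempty open convex cone $\mathcal C$ in a vector space of commuting self-adjoint operators of degree one. For every $K\in\mathcal C$ and $j\leq n/2$ we require that
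\begin{itemize}
\item $K^{n-2j}:H^j\to H^{n-j}$ is bijective;
\item $(-1)^j(a,K^{n-2j}a)>0$ for every nonzero $a\in H^j$ that is \emph{primitive}, meaning $K^{n-2j+1}a=0$.
\end{itemize}
We need the descent lemma of Cattani, Kaplan and Schmid, in the form given in \cite{Cattani}, and McMullen's theorem \cite{McMullen,Timorin}.

\begin{fact}\label{fact:descent}
If $L\in\overline{\mathcal C}$, then $H_L=H/\ker L$, with the pairing $(a,Lb)$ and the operators induced by $\mathcal C$, is a Lefschetz module of degree $n-1$.
\end{fact}

\begin{fact}\label{fact:mcmullen}
Let $K$ be a simple $n$-dimensional polytope. Polynomials in the weak summands of $K$, modulo the kernel of the pairing $(a,b)=n!\,V(a,b)$, form a Lefschetz module of degree $n$. Its cone consists of multiplication by the polytopes with the same normal fan as $K$.
\end{fact}

For $K\in\mathcal C$, the \emph{Hodge star} is the linear involution of $H$ given by
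\[
*\,\frac{K^ma}{m!}=(-1)^j\frac{K^{n-2j-m}a}{(n-2j-m)!},\qquad a\in H^j\text{ primitive},\quad0\leq m\leq n-2j.
\]
Then $\la a,b\ra_K=(a,*b)$ is an inner product on $H$. Its norm $\|\cdot\|_K$ is the \emph{Hodge norm}.

\section{The logarithmic Hodge--Riemann relations for zonoids}\label{sec:zonoid}

\subsection{Forms attached to a zonoid}
Let $T=\C^n/i\Z^n\cong(\C^*)^n$, with coordinate $\zeta=z+i\phi$. Let $\gamma$ be the centered Gaussian density on $\R$ with variance $n$. For $v\in S^{n-1}$ put
\[
\beta_v=\frac i2\Big(\sum_jv_j\,d\zeta_j\Big)\wedge\Big(\sum_jv_j\,d\bar\zeta_j\Big),\qquad
\iota_v=\gamma(\la z,v\ra)\,\beta_v,\qquad \omega=\int\iota_v\,d\rho(v).
\]
Each $\iota_v$ is closed and semipositive, and $\omega$ is a K\"ahler form on $T$. For an $r$-tuple $J$, let $\beta_J$ and $\iota_J$ be the corresponding wedge products, and put $z_J=(\la z,v_1\ra,\dots,\la z,v_r\ra)$. To a class $a=\int\alpha(J)I_J\,d\rho^r$ we attach the form $\Theta_a=\int\alpha(J)\iota_J\,d\rho^r$.

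For an $n$-tuple $J$ we have $\beta_J=[J]^2dz\,d\phi$, so the substitution $z\mapsto z_J$ gives $\int_T\iota_J=[J]$. The integral of a wedge product of forms $\Theta_a$ is therefore $n!$ times the mixed volume of the classes. The same substitution and \eqref{eq:proj} give, for an independent $r$-tuple $J$ and a Borel function $g\geq0$,
\begin{equation}\label{eq:fibre}
\int_Tg(z_J)\,\iota_J\wedge\frac{\omega^{n-r}}{(n-r)!}=[J]\,\Vol(P_{E_J}K)\int_{\R^r}g\,\gamma^{\otimes r}.
\end{equation}
Here the volume of a point in $\R^0$ is $1$.

\begin{lemma}\label{lem:cs}
Fix a point of $T$. Let $u$ be a real Borel function with $\int u^2\tr\iota_J\,d\rho^r<\infty$, and let $\Theta=\int u(J)\iota_J\,d\rho^r$. Then
\[
|\Theta|_\omega^2\leq r!\int u(J)^2\tr\iota_J\,d\rho^r .
\]
If equality holds, then for almost every $J$ the operator $\Theta/r!$ acts on the range of $\iota_J$ as multiplication by $u(J)$.
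\end{lemma}

\begin{proof}
We view forms as operators, as in Section \ref{ss:forms}. Each $\iota_J$ is positive semidefinite, and $\int\iota_J\,d\rho^r=r!\,\mathrm{Id}$. With $R=\Theta/r!$, expanding the product gives
\[
0\leq\int\tr\big[(u(J)-R)\,\iota_J\,(u(J)-R)\big]\,d\rho^r=\int u^2\tr\iota_J\,d\rho^r-r!\tr R^2 .
\]
Both claims follow.
\end{proof}

We record two consequences. The first is the pointwise bound
\begin{equation}\label{eq:sup}
|\Theta|_\omega\leq r!\binom nr^{1/2}\sup|u| .
\end{equation}
For the second, integrate over $T$ and use \eqref{eq:trace}, \eqref{eq:fibre} and \eqref{eq:mu} to get
\begin{equation}\label{eq:L2}
\|\Theta_{b_\theta}\|_\omega^2\leq\frac{n!\,(n-k)!}{k!}\Vol(K)\int\theta^2\,d\mu_k .
\end{equation}

\subsection{Small representatives of null classes}
Call a class $e=\int\varepsilon(J)I_J\,d\rho^r$ \emph{null} if $V(e,C_1,\dots,C_{n-r})=0$ for all convex bodies $C_i$. The form $\Theta_e$ of a null class need not vanish. We correct this by smoothing the $r$ segments jointly instead of separately.

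Let $J$ be an independent $r$-tuple with span $F$. Let $\gamma_J$ be the centered Gaussian density on $\R^r$ whose covariance is the Gram matrix of $J$. Put
\begin{equation}\label{eq:tilde}
\tilde\iota_J=\gamma_J(z_J)\,\beta_J=(2\pi)^{-r/2}\,[J]\,e^{-|P_Fz|^2/2}\,\beta_F ,
\end{equation}
where $\beta_F$ is the form $\beta_{J'}$ of any orthonormal basis $J'$ of $F$. Then $\tilde\iota_J=t_J(z_J)\iota_J$ with $t_J=\gamma_J/\gamma^{\otimes r}$. Since $|z_J|^2\leq n|P_Fz|^2$ and $\gamma$ has variance $n$,
\begin{equation}\label{eq:t}
0\leq t_J\leq n^{r/2}/[J].
\end{equation}

\begin{lemma}\label{lem:null}
If $e$ is null, then $\int_{[J]>0}\varepsilon(J)\,\tilde\iota_J\,d\rho^r=0$ at every point of $T$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the finite signed measure on $\Gr_r$ obtained by pushing $\varepsilon(J)[J]\,d\rho^r$ forward under the span map. By \eqref{eq:tilde}, we must show for each $z$ that
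\[
\Psi=\int e^{-|P_Fz|^2/2}\beta_F\,d\lambda(F)
\]
vanishes. If $r=n$, this holds because $\lambda$ has total mass $n!\,V(e)=0$. Assume $r<n$.

\textbf{Step 1}: For subspaces $F,G$, let $[F,G]$ be the bracket of the tuple formed by an orthonormal basis of each. Fix $G'\in\Gr_{n-r-1}$. When $[F,G']>0$, let $u_F$ be a unit normal of $F+G'$. Apply the hypothesis to the segments of an orthonormal basis of $G'$ and one further segment $I_x$. This gives
\[
\int[F,G']\,|\la u_F,x\ra|\,d\lambda(F)=0\qquad\text{for all }x .
\]
By Fact \ref{fact:cos}, every bounded even Borel function $\psi$ on $S^{n-1}$ satisfies
\begin{equation}\label{eq:step1}
\int[F,G']\,\psi(u_F)\,d\lambda(F)=0 .
\end{equation}

\textbf{Step 2}: Fix $G\in\Gr_{n-r}$ and put $g(x)=(2\pi)^{-(n-r)/2}e^{-|x-z|^2/2}$. Then $\int_{F^\perp}g=e^{-|P_Fz|^2/2}$. The projection $P_G:F^\perp\to G$ has Jacobian $[F,G]$. When this is positive, denote the inverse map by $x_F$. By Fubini's theorem,
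\begin{equation}\label{eq:step2}
\int[F,G]^2e^{-|P_Fz|^2/2}\,d\lambda(F)=\int_G\int[F,G]\,g(x_F(y))\,d\lambda(F)\,dy .
\end{equation}
Given $0\neq y\in G$, let $\hat y=y/|y|$ and $G'=G\cap y^\perp$. Then
\[
[F,G]=[F,G']\,|\la u_F,\hat y\ra|,\qquad x_F(y)=\frac{|y|\,u_F}{\la u_F,\hat y\ra}.
\]
Apply \eqref{eq:step1} with $\psi(u)=|\la u,\hat y\ra|\,g(|y|u/\la u,\hat y\ra)$, extended by zero to $y^\perp$. It shows that the inner integral in \eqref{eq:step2} is zero.

\textbf{Step 3}: Since $\beta_F\wedge\beta_G=[F,G]^2dz\,d\phi$, Step 2 says that $\Psi\wedge\beta_G=0$ for all $G$. For the flat metric on $T$, the form $\beta_G$ is the Hodge dual of $\beta_{G^\perp}$. Thus $\Psi$ is orthogonal to every $\beta_F$. It also lies in their linear span, so $\Psi=0$.
\end{proof}

The bound \eqref{eq:t} degenerates for nearly dependent tuples, so we truncate. For $\delta>0$ put
\begin{equation}\label{eq:xi}
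\Xi_\delta=\int_{[J]\geq\delta}\varepsilon(J)\,\tilde\iota_J\,d\rho^r+\int_{[J]<\delta}\varepsilon(J)\,\iota_J\,d\rho^r .
\end{equation}

\begin{lemma}\label{lem:small}
If $e$ is null, then $\|\Xi_\delta\|_\omega\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
We have $\iota_J=0$ when $[J]=0$. Hence Lemma \ref{lem:null} gives
\[
\Xi_\delta=\int_{0<[J]<\delta}\varepsilon(J)\,(1-t_J(z_J))\,\iota_J\,d\rho^r .
\]
At each point $\tr\iota_J=O([J]^2)$, so Lemma \ref{lem:cs} applies by \eqref{eq:t}. Integrating it over $T$ with \eqref{eq:trace} and \eqref{eq:fibre}, we obtain
\[
\|\Xi_\delta\|_\omega^2\leq r!\,\sup|\varepsilon|^2\int_{0<[J]<\delta}[J]\,\Vol(P_{E_J}K)\Big(\int_{\R^r}(1-t_J)^2\gamma^{\otimes r}\Big)d\rho^r .
\]
The inner integral equals $\int t_J\gamma_J-1$, which is at most $n^{r/2}/[J]$. The factors $[J]$ cancel. So $\|\Xi_\delta\|_\omega^2$ is at most a constant times $\rho^r(0<[J]<\delta)$, and this tends to zero.
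\end{proof}

\subsection{Passage to compact manifolds}

\begin{proposition}\label{prop:key}
Let $a$ be a primitive class of degree $k$, and put
\[
Q(a)=(-1)^k\frac{n!}{(n-2k)!}V(a,a,K[n-2k]).
\]
Then $Q(a)\geq0$, and every class $b$ of degree $n-k$ satisfies
\[
\big(n!\,V(a,b)\big)^2\leq Q(a)\,\|\Theta_b\|_\omega^2 .
\]
\end{proposition}

\begin{proof}
Put $m=n-2k+1$ and $r=k+m$. The class $e=aK^m$ has density $\varepsilon(v_1,\dots,v_r)=\alpha(v_1,\dots,v_k)$, and it is null. Fix $\delta>0$ and define $\Xi_\delta$ by \eqref{eq:xi}.

\textbf{Step 1}: For each $N$ choose a Borel map $\sigma_N:S^{n-1}\to S^{n-1}$ with $|\sigma_N(v)-v|\leq1/N$. We require that it take finitely many values, each of the form $p/|p|$ with $p\in\Z^n$. In the definitions of $\omega,\Theta_a,\Theta_b,\Xi_\delta$, replace $\iota_J$ and $\tilde\iota_J$ by $\iota_{\sigma_NJ}$ and $\tilde\iota_{\sigma_NJ}$. Keep the densities and the domains of integration unchanged. This gives forms $\omega_N,\Theta_{a,N},\Theta_{b,N},\Xi_{\delta,N}$, each a finite sum. We take $N$ so large that $\omega_N$ is positive on $T$ and that $[J]\geq\delta$ implies $[\sigma_NJ]\geq\delta/2$.

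Let $X_N\supset T$ be a smooth projective toric variety whose fan refines the arrangement of the hyperplanes $\sigma_N(v)^\perp$; see \cite[Secs.~6.1 and 11.1]{CLS}. For each value $p/|p|$ of $\sigma_N$, the character $\exp(2\pi\sum_jp_j\zeta_j)$ extends to a morphism $X_N\to\PP^1$. Write $\sum_jp_j\zeta_j=x+iy$. Then $\iota_{p/|p|}$ is the pullback of
\[
|p|^{-2}\gamma(x/|p|)\,dx\wedge dy .
\]
This form extends smoothly from $\C^*$ to $\PP^1$, because $\gamma$ and its derivatives decay faster than any exponential.

In the same way, for an independent $r$-tuple $J$ of values of $\sigma_N$, the forms $\iota_J$ and $\tilde\iota_J$ are pullbacks of smooth top degree forms on $(\PP^1)^r$. These two forms have equal integrals, since $\gamma^{\otimes r}$ and $\gamma_J$ are probability densities. They are therefore cohomologous.

It follows that our four forms extend to smooth closed forms on $X_N$, that $\omega_N$ is semipositive there, and that $\Xi_{\delta,N}$ is cohomologous to $\Theta_{a,N}\wedge\omega_N^m$.

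\textbf{Step 2}: The proof of \eqref{eq:sup} applies unchanged to $\omega_N$. Together with \eqref{eq:t}, it gives on $T$
\begin{equation}\label{eq:bounded}
|\Theta_{a,N}|_{\omega_N}+|\Theta_{b,N}|_{\omega_N}+|\Xi_{\delta,N}|_{\omega_N}\leq M_\delta ,
\end{equation}
with $M_\delta$ independent of $N$. Let $\kappa$ be a K\"ahler form on $X_N$ and let $\tau>0$. Apply Lemma \ref{lem:hodge} with the K\"ahler form $\omega_N+\tau\kappa$, with $\Theta=\Theta_{a,N}$, $\Theta'=\Theta_{b,N}$, and with
\[
\Xi=\Xi_{\delta,N}+\Theta_{a,N}\wedge\big((\omega_N+\tau\kappa)^m-\omega_N^m\big).
\]
By \eqref{eq:bounded}, the pointwise norms of $\Xi$ and $\Theta'$ with respect to $\omega_N+\tau\kappa$ are bounded uniformly in $\tau$. As $\tau\to0$ they converge on $T$ to $|\Xi_{\delta,N}|_{\omega_N}$ and $|\Theta_{b,N}|_{\omega_N}$. The set $X_N\setminus T$ has measure zero. Dominated convergence therefore gives
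\begin{equation}\label{eq:N}
\begin{gathered}
q_N:=\frac{(-1)^k}{(n-2k)!}\int_T\Theta_{a,N}^2\wedge\omega_N^{n-2k}+c_n\|\Xi_{\delta,N}\|_{\omega_N}^2\geq0,\\
\Big(\int_T\Theta_{a,N}\wedge\Theta_{b,N}\Big)^2\leq q_N\,\|\Theta_{b,N}\|^2_{\omega_N},
\end{gathered}
\end{equation}
where the norms are now taken on $T$.

\textbf{Step 3}: Let $N\to\infty$. For $n$-tuples $J$ we have $\int_T\iota_{\sigma_NJ}=[\sigma_NJ]\to[J]$ uniformly. Hence the two integrals of wedge products in \eqref{eq:N} converge to $n!\,V(a,a,K[n-2k])$ and $n!\,V(a,b)$, and $\int_T\omega_N^n\to\int_T\omega^n$.

All four forms converge pointwise on $T$. By Scheff\'e's lemma, $\omega_N^n\to\omega^n$ in $L^1$. In view of \eqref{eq:bounded}, the two norms in \eqref{eq:N} converge to $\|\Xi_\delta\|_\omega$ and $\|\Theta_b\|_\omega$. This proves the proposition with $Q(a)+c_n\|\Xi_\delta\|_\omega^2$ in place of $Q(a)$. Finally let $\delta\to0$ and use Lemma \ref{lem:small}.
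\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S=\int\theta_a^2\,d\mu_k$ be the right side of \eqref{eq:main}, and take $b=b_{\theta_a}$. By \eqref{eq:pairing}, Proposition \ref{prop:key} and \eqref{eq:L2},
\begin{equation}\label{eq:chain}
\big(n!\Vol(K)\,S\big)^2\leq Q(a)\,\|\Theta_b\|_\omega^2\leq Q(a)\,\frac{n!\,(n-k)!}{k!}\Vol(K)\,S .
\end{equation}
If $S>0$, this gives $Q(a)\geq\frac{n!\,k!}{(n-k)!}\Vol(K)\,S$. If $S=0$, the same bound holds because $Q(a)\geq0$. This bound is \eqref{eq:main}.
\end{proof}

\section{Equality cases}\label{sec:equality}

\subsection{}
We first describe the spaces $F_l$ concretely. Choose a basis $w_1,\dots,w_n$ of $\R^n$ in $\supp\rho$. Join $i$ and $j$ by an edge if some $v\in\supp\rho$ has nonzero $i$th and $j$th coordinates in this basis.

The spans of the connected components of this graph form a direct sum decomposition of $\R^n$, and their union contains $\supp\rho$. In any other such decomposition, each summand is spanned by the basis vectors it contains, and no edge joins two summands. Hence the components span exactly $F_1,\dots,F_s$.

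The \emph{type} of a tuple $J$ in $\supp\rho$ is $\mathbf j=(j_1,\dots,j_s)$, where $j_l$ is the number of its entries in $F_l$.

\begin{lemma}\label{lem:type}
Let $1\leq r\leq n$ and let $R$ be a linear operator on $\bigwedge^r\C^n$. Suppose that $v_1\wedge\dots\wedge v_r$ is an eigenvector of $R$ for every independent tuple $J=(v_1,\dots,v_r)$ in $\supp\rho$. Then its eigenvalue depends only on the type of $J$.
\end{lemma}

\begin{proof}
For $U\subset\{1,\dots,n\}$ let $w_U=\bigwedge_{i\in U}w_i$. When $|U|=r$, let $\lambda_U$ be the eigenvalue of $w_U$. Suppose that $i$ and $j$ are joined through $v=\sum_tc_tw_t$. Let $U$ have $r-1$ elements and contain neither $i$ nor $j$. Then
\[
w_U\wedge v=\sum_{t\notin U}c_t\,w_U\wedge w_t
\]
is an eigenvector, and $c_ic_j\neq0$. Hence $\lambda_{U\cup\{i\}}=\lambda_{U\cup\{j\}}$.

So $\lambda$ is invariant under the transposition of the endpoints of any edge. These transpositions generate all permutations that preserve each component. Thus $R$ is scalar on each subspace $\bigwedge^{j_1}F_1\otimes\dots\otimes\bigwedge^{j_s}F_s$.
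\end{proof}

\subsection{}
Write $n_l=\dim F_l$, $\mathbf n=(n_1,\dots,n_s)$ and $K^{\mathbf j}=K_1^{j_1}\cdots K_s^{j_s}$. A mixed volume of bodies, each lying in some $F_l$, vanishes unless exactly $n_l$ of them are taken from $F_l$ for each $l$. Consequently, if
\begin{equation}\label{eq:p}
p=\sum_{|\mathbf k|=k}c_{\mathbf k}\binom k{\mathbf k}K^{\mathbf k},
\end{equation}
and $J$ is an independent $(n-k)$-tuple of type $\mathbf j$, then $V(p,I_J)=c_{\mathbf n-\mathbf j}V(K[k],I_J)$. By \eqref{eq:proj}, this says
\begin{equation}\label{eq:thetap}
\theta_p(E_J)=c_{\mathbf n-\mathbf j}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
Assume that equality holds in \eqref{eq:main}. If $S=0$, take $p=0$. Otherwise $Q(a)>0$, and both inequalities in \eqref{eq:chain} are equalities. So at some point of $T$ equality holds in Lemma \ref{lem:cs}, with $r=n-k$ and $u(J)=\theta_a(E_J)$.

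The range of $\iota_J$ is spanned by $v_1\wedge\dots\wedge v_{n-k}$. Hence there is an operator $R$ for which this vector is an eigenvector with eigenvalue $\theta_a(E_J)$, for almost every independent $J$. By continuity this holds for every independent $J$ in $\supp\rho$. Lemma \ref{lem:type} shows that $\theta_a(E_J)$ depends only on the type of $J$. By \eqref{eq:thetap}, we can choose $p$ so that $\pi_a=\pi_p$ on $\supp\mu_k$.

Conversely, suppose that $\pi_a=\pi_p$ on $\supp\mu_k$, with $p$ as in \eqref{eq:p}. By \eqref{eq:proj}, $V(a,b)=V(p,b)$ for every class $b$ of degree $n-k$. Therefore
\[
V(a,a,K[n-2k])=V(p,a,K[n-2k])=V(p,p,K[n-2k]),
\]
and it suffices to prove equality for $p$. The primitivity of $a$ gives
\begin{equation}\label{eq:pprim}
V(p,K[n-2k+1],K^{\mathbf j})=0\qquad\text{whenever }|\mathbf j|=k-1 .
\end{equation}
By \eqref{eq:thetap}, the right side of \eqref{eq:main} for $p$ is
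\[
\frac1{\Vol(K)}\sum_{|\mathbf j|=n-k,\ \mathbf j\leq\mathbf n}c_{\mathbf n-\mathbf j}^2\binom{n-k}{\mathbf j}V(K[k],K^{\mathbf j}).
\]
The only nonzero mixed volume of the $K_l$ is $V(K^{\mathbf n})=\Vol(K)/\binom n{\mathbf n}$. So \eqref{eq:pprim} and both sides of \eqref{eq:main} depend only on $\mathbf n$ and the coefficients $c_{\mathbf k}$. We may thus assume that $K=\sum_iI_{e_i}$ is the unit cube and that the $K_l$ are coordinate cubes.

Expand $p=\sum_{|U|=k}x_U\prod_{i\in U}I_{e_i}$, discarding terms with a repeated segment, which contribute to no mixed volume. For $W\subset\{1,\dots,n\}$ put $y_W=\sum_{U\cap W=\emptyset}x_U$. The number $y_W$ depends only on the type of $W$, so \eqref{eq:pprim} gives $y_W=0$ for $|W|=k-1$. Summing over supersets, we get $y_W=0$ for all $|W|\leq k-1$. By inclusion and exclusion,
\[
x_U=\sum_{W\subset U}(-1)^{|W|}y_W=(-1)^ky_U .
\]
The left side of \eqref{eq:main} is therefore
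\[
(-1)^k\binom{n-k}k\frac{(n-2k)!}{n!}\sum_Ux_Uy_U=\frac{(n-k)!}{k!\,n!}\sum_Ux_U^2 .
\]
For the cube, $\mu_k$ is uniform on the $\binom nk$ coordinate subspaces, and $\theta_p$ takes the values $x_U/k!$ on them. So the right side has the same value.
\end{proof}

\section{Monotonicity of the deficit in every degree}\label{sec:monotone}

\subsection{The derivative of the Hodge norm}
Let $H$ be a Lefschetz module of degree $n$, let $K\in\mathcal C$, and let $L\in\overline{\mathcal C}$. Write $a|_L$ for the image of $a\in H^d$ in $H_L^d$. Multiplication by $L$ maps $H_L^{d-1}$ to $H^d$. We denote its adjoint for the Hodge inner products of $K$ by $L^\dagger:H^d\to H_L^{d-1}$.

\begin{lemma}\label{lem:derivative}
For every $a\in H^d$,
\[
\frac d{dt}\Big|_{t=0}\|a\|^2_{K+tL}=\big\|a|_L\big\|_K^2-\|L^\dagger a\|_K^2 .
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the operator of degree $-1$ with $[K,\Lambda]=2d-n$ on $H^d$. This makes $H$ an $\mathfrak{sl}_2$-module. The Weyl element $w=e^Ke^{-\Lambda}e^K$ satisfies
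\[
w\,\frac{K^ma}{m!}=(-1)^m\frac{K^{n-2j-m}a}{(n-2j-m)!}
\]
for primitive $a\in H^j$. Hence
\begin{equation}\label{eq:weyl}
*=(-1)^dw=(-1)^{n-d}w^{-1}\qquad\text{on }H^d .
\end{equation}
The same holds on $H_L$ with $n-1$ in place of $n$.

\textbf{Step 1}: The operator $L$ commutes with $K$, so it is a highest weight vector of weight $2$ in $\operatorname{End}H$. Therefore $Y=-\frac12[\Lambda,L]$ satisfies $[Y,K]=L$ and $wYw^{-1}=-Y$. By \eqref{eq:weyl}, ${*}Y{*}=-Y$.

The formula for the Hodge star makes sense for any operator of degree one with the bijectivity property. It depends smoothly on that operator and is equivariant under automorphisms of degree zero. Since $K+tL=e^{tY}Ke^{-tY}+O(t^2)$, the derivative of the star is $Y{*}-{*}Y=-2{*}Y$. Thus
\begin{equation}\label{eq:comm}
\frac d{dt}\Big|_{t=0}\|a\|^2_{K+tL}=\la a,[\Lambda,L]a\ra_K .
\end{equation}

\textbf{Step 2}: Write $L=GP$, where $P:H\to H_L$ is the quotient map and $G:H_L\to H$ is multiplication by $L$. Both maps commute with $K$ and raise the weight by one. So they are highest weight vectors of weight $1$, and
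\[
wPw^{-1}=-[\Lambda,P],\qquad wGw^{-1}=-[\Lambda,G].
\]
The maps $P$ and $G$ are transposes of each other for the bilinear pairings. By \eqref{eq:weyl}, their Hodge adjoints are
\[
G^\dagger={*}P{*}=wPw^{-1}=-[\Lambda,P],\qquad P^\dagger={*}G{*}=-wGw^{-1}=[\Lambda,G].
\]
Hence $[\Lambda,L]=[\Lambda,G]P+G[\Lambda,P]=P^\dagger P-GG^\dagger$. Inserting this in \eqref{eq:comm} completes the proof.
\end{proof}

\subsection{Induction on the number of summands}
Fix $K_0\in\mathcal C$ and $L_1,\dots,L_m\in\overline{\mathcal C}$. We abbreviate $H_{L_j}$ and $a|_{L_j}$ to $H_j$ and $a|_j$. For $t\in[0,\infty)^m$ put $K_t=K_0+\sum_jt_jL_j$. We define the \emph{deficit} of $a\in H^d$ by
\[
\Delta_H(t,a)=(n-d)\|a\|_{K_t}^2-\sum_{j=1}^mt_j\big\|a|_j\big\|_{K_t}^2 .
\]
Note that $(H_i)_j=(H_j)_i=H/\ker(L_iL_j)$, also when $i=j$. We write $a|_{ij}$ for the image of $a$ in this module.

\begin{proposition}\label{prop:monotone}
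Let $t_i$ vary while the other coordinates of $t$ stay fixed. Let $a\in H^d$ evolve by the linear differential equation
\begin{equation}\label{eq:flow}
\frac{da}{dt_i}=L_ib,\qquad b=L_i^\dagger a\in H_i^{d-1},
\end{equation}
where the adjoint is taken with respect to $K_t$. Then
\begin{equation}\label{eq:monotone}
\frac d{dt_i}\Delta_H(t,a)=\Delta_{H_i}(t,a|_i)+\Delta_{H_i}(t,b)+\sum_{j=1}^mt_j\big\|L_i^\dagger(a|_j)-b|_j\big\|_{K_t}^2 .
\end{equation}
\end{proposition}

\begin{proof}
All norms are taken with respect to $K_t$. By Lemma \ref{lem:derivative},
\[
\frac d{dt_i}\|a\|^2=\|a|_i\|^2-\|b\|^2+2\la a,L_ib\ra=\|a|_i\|^2+\|b\|^2 .
\]
Put $b_j=L_i^\dagger(a|_j)$. The derivative of $a|_j$ is $L_i(b|_j)$. The same lemma, applied in $H_j$, gives
\[
\frac d{dt_i}\|a|_j\|^2=\|a|_{ij}\|^2-\|b_j\|^2+2\la b_j,b|_j\ra=\|a|_{ij}\|^2+\|b|_j\|^2-\|b_j-b|_j\|^2 .
\]
The explicit coefficient $t_i$ in the deficit contributes $-\|a|_i\|^2$. Altogether, the derivative of $\Delta_H(t,a)$ is
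\[
\Big((n-1-d)\|a|_i\|^2-\sum_jt_j\|a|_{ij}\|^2\Big)+\Big((n-d)\|b\|^2-\sum_jt_j\|b|_j\|^2\Big)+\sum_jt_j\|b_j-b|_j\|^2 .
\]
The module $H_i$ has degree $n-1$, and $a|_i$ and $b$ have degrees $d$ and $d-1$. So this is \eqref{eq:monotone}.
\end{proof}

\begin{theorem}\label{thm:module}
Let $H$ be a Lefschetz module of degree $n$. Let $L_1,\dots,L_m\in\overline{\mathcal C}$, and assume $K=L_1+\dots+L_m\in\mathcal C$. Then every $a\in H^d$ satisfies
\[
\sum_{j=1}^m\big\|a|_{L_j}\big\|_K^2\leq(n-d)\,\|a\|_K^2 .
\]
\end{theorem}

\begin{proof}
We show by induction on $n$ that $\Delta_H(t,a)\geq0$ for all $K_0\in\mathcal C$, all $t$ and all homogeneous $a$. For $n=0$ the deficit is zero.

Let $n\geq1$. By Fact \ref{fact:descent} and the induction hypothesis, the right side of \eqref{eq:monotone} is nonnegative. The equation \eqref{eq:flow} is linear with continuous coefficients, so we can solve it backwards until $t_i=0$. This does not increase the deficit. Doing so for $i=1,\dots,m$ in turn, we reach some $a_0\in H^d$ with
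\[
\Delta_H(t,a)\geq\Delta_H(0,a_0)=(n-d)\|a_0\|_{K_0}^2\geq0 .
\]
This completes the induction. Now take $t=(1,\dots,1)$ and $K_0=\tau K$, and let $\tau\to0$.
\end{proof}

Theorem \ref{thm:module} applies, for instance, to the real $(d,d)$-classes of a compact K\"ahler manifold and to the Chow ring of a matroid \cite{AHK}. We use it for polytopes.

\begin{proof}[Proof of Theorem \ref{thm:polytope}]
Let $H$ be the module of Fact \ref{fact:mcmullen}. The summands $L_j$ lie in $\overline{\mathcal C}$, and $a\in H^k$ is primitive. For $J=(j_1,\dots,j_{n-k})$ write $L_J=L_{j_1}\cdots L_{j_{n-k}}$, and let $a|_J$ be the image of $a$ in $H_J=H/\ker L_J$. Applying Theorem \ref{thm:module} $n-k$ times gives
\[
\sum_J\big\|a|_J\big\|_K^2\leq(n-k)!\,\|a\|_K^2=(-1)^k\frac{n!\,(n-k)!}{(n-2k)!}V(a,a,K[n-2k]).
\]
The module $H_J$ has degree $k$, and its top component is spanned by $K^k|_J$. If $V(K[k],L_J)>0$, then $a|_J=cK^k|_J$ with $c=V(a,L_J)/V(K[k],L_J)$. Hence
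\[
\big\|a|_J\big\|_K^2=k!\,n!\,\frac{V(a,L_J)^2}{V(K[k],L_J)} .
\]
Substituting this in the previous inequality and dividing by $k!\,n!$ gives \eqref{eq:polytope}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHK} K.~Adiprasito, J.~Huh and E.~Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. \textbf{188} (2018).

\bibitem{AB} S.~Alesker and J.~Bernstein, \emph{Range characterization of the cosine transform on higher Grassmannians}, Adv. Math. \textbf{184} (2004).

\bibitem{ALOV} N.~Anari, K.~Liu, S.~Oveis Gharan and C.~Vinzant, \emph{Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid}, Ann. of Math. \textbf{199} (2024).

\bibitem{BKW} A.~Bernig, J.~Kotrbat\'y and T.~Wannerer, \emph{Hard Lefschetz theorem and Hodge--Riemann relations for convex valuations}, arXiv:2312.12294.

\bibitem{BLYZ} K.~J. B\"or\"oczky, E.~Lutwak, D.~Yang and G.~Zhang, \emph{The log-Brunn--Minkowski inequality}, Adv. Math. \textbf{231} (2012).

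\bibitem{Cattani} E.~Cattani, \emph{Mixed Lefschetz theorems and Hodge--Riemann bilinear relations}, Int. Math. Res. Not. (2008), rnn025.

\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric Varieties}, American Mathematical Society, 2011.

\bibitem{Gromov} M.~Gromov, \emph{Convex sets and K\"ahler manifolds}, in Advances in Differential Geometry and Topology, World Scientific, 1990.

\bibitem{vH} R.~van Handel, \emph{The local logarithmic Brunn--Minkowski inequality for zonoids}, in Geometric Aspects of Functional Analysis: Israel Seminar 2020--2022, Springer, 2023.

\bibitem{Huybrechts} D.~Huybrechts, \emph{Complex Geometry: An Introduction}, Springer, 2005.

\bibitem{KM} A.~V. Kolesnikov and E.~Milman, \emph{Local $L^p$-Brunn--Minkowski inequalities for $p<1$}, Mem. Amer. Math. Soc. \textbf{277} (2022).

\bibitem{Kotrbaty} J.~Kotrbat\'y, \emph{On Hodge--Riemann relations for translation-invariant valuations}, Adv. Math. \textbf{390} (2021).

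\bibitem{KW} J.~Kotrbat\'y and T.~Wannerer, \emph{From harmonic analysis of translation-invariant valuations to geometric inequalities for convex bodies}, Geom. Funct. Anal. \textbf{33} (2023).

\bibitem{LLS} Y.~Liu, X.~Lu and Q.~Sun, \emph{A unified approach to logarithmic Brunn--Minkowski inequalities and logarithmic Minkowski problems for geometric functionals}, arXiv:2611.33043.

\bibitem{LSX} Y.~Liu, Q.~Sun and G.~Xiong, \emph{The centered logarithmic Brunn--Minkowski inequality}, arXiv:2610.10152.

\bibitem{McMullen} P.~McMullen, \emph{On simple polytopes}, Invent. Math. \textbf{113} (1993).

\bibitem{OpenAI} OpenAI, \emph{The logarithmic Brunn--Minkowski conjecture}, preprint, September 2026.

\bibitem{Putterman} E.~Putterman, \emph{Equivalence of the local and global versions of the $L^p$-Brunn--Minkowski inequality}, J. Funct. Anal. \textbf{280} (2021).

\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

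\bibitem{Timorin} V.~A. Timorin, \emph{An analogue of the Hodge--Riemann relations for simple convex polytopes}, Russian Math. Surveys \textbf{54} (1999).

\bibitem{Wang} S.~Wang, \emph{Monotonicity of the deficit in the local log-Brunn--Minkowski inequality}, arXiv preprint, October 2025.

\end{thebibliography}

\end{document}
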